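\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\simplex}{\triangle}
\newcommand{\demph}[1]{{\sl #1}}

\DeclareMathOperator{\closed}{closed}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\title[The family of Hausdorff limits]{The family of Hausdorff limits of an irrational toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
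 A finite set $\calA$ of real vectors determines an irrational toric variety in a simplex.
 Pir and Sottile proved that the Hausdorff limits of its torus translates form the irrational toric variety of the
 secondary fan of $\calA$, and hence a space homeomorphic to the secondary polytope.
 We give a short, self-contained proof.
 Its main step is to use a point of the simplex as an exponent in the binomial equations that the point satisfies.
 This shows both that the family of translates and limits is topologically trivial and that its fibers are distinct.
 The classification of the limits, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

The degenerations of a projective toric variety are governed by a polytope.
When the variety is parametrized by monomials with a set $\calA$ of integer exponents, Kapranov, Sturmfels, and
Zelevinsky~\cite{KSZ1,KSZ2} showed that this is the secondary polytope of $\calA$.
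Garc\'ia-Puente, Sottile, and Zhu~\cite{GSZ} applied their work to find all limiting shapes of a toric B\'ezier patch whose
weights vary.

In geometric modeling and in statistics only nonnegative points matter, and the exponents may be real.
One then has an irrational toric variety $Z_\calA$ in a simplex~\cite{CGS}, and a space $\Delta_\calA$ consisting of the
Hausdorff limits of its translates by the positive torus.
Postinghel, Sottile, and Villamizar~\cite{PSV} determined the points of $\Delta_\calA$.
Pir and Sottile~\cite[Thm.~5.2]{PS} determined its topology.
They attached an irrational toric variety $Y_\Sigma$ to each fan $\Sigma$, and proved that $\Delta_\calA$ is equivariantly
homeomorphic to the one attached to the secondary fan, which a moment map carries homeomorphically to the secondary polytope.
Their proof takes the classification of limits and of their stabilizers from~\cite{PSV} to match the two spaces orbit by orbit.
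It then returns to the proof of that classification, which analyzes subsequences that are bounded modulo faces of cones, to compare
convergence on the two sides.
This proof, which also appears in~\cite{Pir}, is the only one that we know of for real exponents.

We prove the theorem (it is Theorem~\ref{Th:main} below) without classifying limits, computing stabilizers, or extracting
subsequences.
We take the closure $\Gamma$ of the family of translates over $Y_\Sigma$.
Over each affine chart, its points $(y,z)$ satisfy binomial equations $z^p=y(p-q)z^q$.
As exponents are real, we may put $p=z$, and $z^z$ is never zero.
It follows that $z$ is determined by $y$ and the image of $z$ in $\conv(\calA)$, and that $y$ is determined by the fiber
over it.
The first fact gives $\Gamma\simeq Y_\Sigma\times\conv(\calA)$, so that the fibers vary continuously, and the second says that they
are distinct.
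We use no results from~\cite{PS} or~\cite{PSV}.
Beyond elementary convexity and topology, we quote only the standard description of the secondary fan.

Several ingredients have earlier sources.
Binomials with real exponents appear in~\cite{CGS,RKA}, and are used in~\cite{PSV}.
Viewing triangulations as sections of the projection from the simplex to $\conv(\calA)$ is due to Billera and
Sturmfels~\cite{BS}.
Our equations for $\Gamma$ are modeled on the charts of the toric Hilbert scheme~\cite{PeSt}.
In the algebraic setting, Chow quotients have been studied by intersecting limit cycles with the fibers of a moment map;
see Hu~\cite{Hu}, and also~\cite{SM} and its references.

Section~\ref{S:Birch} treats the binomial equations and Birch's Theorem.
In Section~\ref{S:fans} we recall the definition of $Y_\Sigma$ and prove what we need about it.
Section~\ref{S:limits} contains the proof of the theorem and deduces the classification of limits.

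\section{Binomials and Birch's Theorem}
\label{S:Birch}

Write $\RR_>$ and $\RR_\geq$ for the positive and the nonnegative real numbers.
Let $\calA$ be a finite subset of a real vector space $M$, lying on an affine hyperplane that misses the origin.
We identify $\RR^\calA$ with its dual using the dot product.
Let $\simplex^\calA\subset\RR^\calA_\geq$ be the simplex of vectors with coordinate sum $1$, and for
$0\neq z\in\RR^\calA_\geq$, let $[z]$ be the multiple of $z$ in $\simplex^\calA$.
The \demph{positive torus} $\RR^\calA_>$ acts on $\simplex^\calA$ by $w.z:=[w_az_a\mid a\in\calA]$.
Its elements are $\gamma_v:=(e^{-v_a}\mid a\in\calA)$ for $v\in\RR^\calA$.

Define $\pi=\pi_\calA\colon\RR^\calA\to M$ by $\pi(p):=\sum_a p_a a$, and for $x\in\conv(\calA)$ set
\[
   Q_x\ :=\ \{p\in\simplex^\calA\mid \pi(p)=x\}\,.
\]
The space $L:=(\ker\pi)^\perp$ consists of the restrictions to $\calA$ of the linear (equivalently, the affine) functions on $M$.
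The \demph{irrational projective toric variety} $Z_\calA$ is the closure of $\{[\gamma_\ell]\mid\ell\in L\}$ in $\simplex^\calA$.

For $z,p\in\simplex^\calA$, set $z^p:=\prod_a z_a^{p_a}$, where $0^0=1$.
For fixed $p$ this is continuous in $z$.
It is positive exactly when $\supp(p)\subset\supp(z)$, so in particular $z^z>0$.
When $w\in\RR^\calA_>$, the same formula defines $w^u$ for all $u\in\RR^\calA$.
For every $x\in\conv(\calA)$, we have
 \begin{equation}\label{Eq:binomial}
    z^p\ =\ w^{p-q}\,z^q \qquad\mbox{for all } z\in w.Z_\calA \mbox{ and } p,q\in Q_x\,.
 \end{equation}
Indeed, this holds for $z=[w\gamma_\ell]$ because $(p-q)\cdot\ell=0$ and $p,q$ have the same coordinate sum, and it extends
to $w.Z_\calA$ by continuity.

The next lemma is the familiar positivity of symmetrized relative entropy.

\begin{lemma}\label{L:entropy}
 If $z,t\in\simplex^\calA$ satisfy $z^z\, t^t=z^t\, t^z$, then $z=t$.
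\end{lemma}

\begin{proof}
 The left side is positive, so $z$ and $t$ have the same support.
 Taking logarithms gives $\sum (z_a-t_a)(\log z_a-\log t_a)=0$, the sum over that support.
 Each term is nonnegative, and vanishes only if $z_a=t_a$.
\end{proof}

We include the usual maximum likelihood proof of Birch's Theorem~\cite{Birch}.

\begin{proposition}[Birch]\label{P:Birch}
 For $w\in\RR^\calA_>$, the map $\pi\colon w.Z_\calA\to\conv(\calA)$ is a homeomorphism.
\end{proposition}

\begin{proof}
 As $w.Z_\calA$ is compact, it suffices to show that this map is bijective.
 If $z,t\in w.Z_\calA$ have the same image, then $z^z=w^{z-t}z^t$ and $t^t=w^{t-z}t^z$ by~\eqref{Eq:binomial}, so
 $z=t$ by Lemma~\ref{L:entropy}.

 Given $p\in\simplex^\calA$, choose $z\in w.Z_\calA$ to maximize $z^p$.
 The maximum is positive.
 For $\ell\in L$, the curve $s\mapsto\gamma_{s\ell}.z$ lies in $w.Z_\calA$, so the derivative of
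\[
   \log\bigl((\gamma_{s\ell}.z)^p\bigr)\ =\ \log (z^p)\ -\ s\,p\cdot\ell\ -\ \log\sum_{a} z_a e^{-s\ell_a}
\]
 vanishes at $s=0$.
 Thus $(z-p)\cdot\ell=0$ for all $\ell\in L$, that is, $\pi(z)=\pi(p)$.
\end{proof}

\section{The Toric Variety of a Complete Fan}
\label{S:fans}

We recall the space $Y_\Sigma$ of~\cite[Sect.~3]{PS} and give criteria for a map on it to be an embedding.
Its orbit structure, compactness, and moment map are treated in~\cite{PS}.
We supply direct proofs of the parts that we use.

\subsection{Charts and points}
Let $\sigma\subset\RR^\calA$ be a polyhedral cone with dual cone
$\sigma^\vee=\{u\mid u\cdot v\geq0\mbox{ for all }v\in\sigma\}$.
The \demph{chart} $V_\sigma$ is the set of monoid homomorphisms $y\colon(\sigma^\vee,+)\to(\RR_\geq,\times)$ whose restriction
to the relative interior of any face is continuous.
It has the topology of pointwise convergence, and $\RR^\calA_>$ acts on it by $(w.y)(u):=w^uy(u)$.
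For $v\in\sigma$, let $\varepsilon_v\in V_\sigma$ be the indicator function of the face $\sigma^\vee\cap v^\perp$, so that
 \begin{equation}\label{Eq:point}
   (w.\varepsilon_v)(u)\ =\ \begin{cases} w^u&\mbox{if } u\cdot v=0\,,\\ 0&\mbox{if } u\cdot v>0\,.\end{cases}
 \end{equation}
Write $\varepsilon:=\varepsilon_0$ for the constant function $1$.
As $(\gamma_{sv})^u=e^{-s\,u\cdot v}$, we have
 \begin{equation}\label{Eq:limit}
   w.\varepsilon_v\ =\ \lim_{s\to\infty} (w\gamma_{sv}).\varepsilon\,.
 \end{equation}

\begin{lemma}\label{L:points}
 Every point of $V_\sigma$, and every monoid homomorphism $\sigma^\vee\to[0,1]$, equals $w.\varepsilon_v$ for some
 $w\in\RR^\calA_>$ and $v\in\sigma$.
\end{lemma}

\begin{proof}
 Let $y$ be of either kind and set $F:=\{u\in\sigma^\vee\mid y(u)>0\}$.
 For $u,u'\in\sigma^\vee$, we have $u+u'\in F$ if and only if $u,u'\in F$.
 Writing $nu=su+(n-s)u$ for an integer $n\geq s\geq 0$ shows that $F$ is also closed under nonnegative scaling.
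 Thus $F$ is a face of $\sigma^\vee$, say $F=\sigma^\vee\cap v^\perp$ with $v\in\sigma$.
 The additive function $\log y$ on $F$ extends to the vector space $F-F$.
 In either case it is bounded above on a nonempty open subset of that space, so it is linear.
 Hence $y(u)=w^u$ on $F$, for some $w\in\RR^\calA_>$.
\end{proof}

Let $\tau=\sigma\cap m^\perp$ be a face of $\sigma$, where $m\in\sigma^\vee$.
Then $\tau^\vee=\sigma^\vee+\RR m=\sigma^\vee-\NN m$.
By Lemma~\ref{L:points}, restriction maps $V_\tau$ onto the open set $\{y\in V_\sigma\mid y(m)>0\}$, and the formula
$y(u-nm)=y(u)/y(m)^n$ gives a continuous inverse.
The \demph{irrational toric variety} $Y_\Sigma$ of a fan $\Sigma$ in $\RR^\calA$ is formed from the charts
$V_\sigma$, $\sigma\in\Sigma$, by making these identifications.
The charts of the maximal cones are an open cover of $Y_\Sigma$.
The point $w.\varepsilon_v$ lies in $V_\sigma$ for every cone $\sigma\in\Sigma$ containing $v$, and is given there
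by~\eqref{Eq:point}.
By Lemma~\ref{L:points} and~\eqref{Eq:limit}, the orbit $\RR^\calA_>.\varepsilon$ is dense.

\subsection{Embeddings}
Assume now that $\Sigma$ is \demph{complete}, meaning that its cones cover $\RR^\calA$.
The compact sets in the next proof are a standard device for classical toric varieties; compare~\cite{Franz}.

\begin{lemma}\label{L:embedding}
 A continuous injection $f$ from $Y_\Sigma$ to a Hausdorff space is a homeomorphism onto the closure of
 $f(\RR^\calA_>.\varepsilon)$.
\end{lemma}

\begin{proof}
 It suffices to show that $Y_\Sigma$ is compact.
 The set $K_\sigma$ of monoid homomorphisms $\sigma^\vee\to[0,1]$ is closed in the product $[0,1]^{\sigma^\vee}$, hence
 compact.
 It lies in $V_\sigma$ by Lemma~\ref{L:points}, and it contains $\gamma_v.\varepsilon$ for $v\in\sigma$.
 As $\Sigma$ is complete, the compact set $\bigcup_{\sigma\in\Sigma} K_\sigma$ contains the dense orbit.
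 The existence of $f$ shows that $Y_\Sigma$ is Hausdorff, so this set is closed and equals $Y_\Sigma$.
\end{proof}

To check injectivity, we need to compare points that are given in different charts.

\begin{lemma}\label{L:compare}
 Let $\sigma,\sigma'\in\Sigma$, and let $(R_i\mid i\in I)$ be any family of subsets of\/ $\RR^\calA$ with points
 $q_i,q'_i\in R_i$ such that
\[
   \sigma^\vee\ =\ \cone\bigcup_{i\in I}(R_i-q_i)
    \qquad\mbox{and}\qquad
   (\sigma')^\vee\ =\ \cone\bigcup_{i\in I}(R_i-q'_i)\,.
\]
 Let $y\in V_\sigma$ and $y'\in V_{\sigma'}$.
 If there are numbers $c_i>0$ with $y(p-q_i)=c_i\,y'(p-q'_i)$ for all $i\in I$ and $p\in R_i$, then $y=y'$ in $Y_\Sigma$.
\end{lemma}

\begin{proof}
 Write $y=w.\varepsilon_v$ with $v\in\sigma$.
 Taking $p=q'_i$ gives $y(q'_i-q_i)=c_i>0$, so $(q'_i-q_i)\cdot v=0$ and $c_i=w^{q'_i-q_i}$.
 Then $(p-q'_i)\cdot v=(p-q_i)\cdot v\geq0$ for all $i$ and $p\in R_i$.
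 Thus $v\in\sigma'$, so $y\in V_{\sigma'}$, and~\eqref{Eq:point} gives
\[
   y(p-q'_i)\ =\ y(p-q_i)/c_i\ =\ y'(p-q'_i)\,.
\]
 So $y$ and $y'$ agree on generators of the cone $(\sigma')^\vee$.
 These values determine a point of $V_{\sigma'}$, as~\eqref{Eq:point} implies that $y(su)=y(u)^s$ for $s>0$.
\end{proof}

As a first application we obtain the moment map of~\cite[Thm.~4.7]{PS}.
Let $\calB\subset\RR^\calA$ be a finite set on an affine hyperplane missing the origin, and let $\Sigma$ be the inner normal
fan of $\conv(\calB)$.
Each vertex $q$ of $\conv(\calB)$ gives a maximal cone $\sigma$, with $\sigma^\vee=\cone(\calB-q)$.
On $V_\sigma$, define
\[
   \Psi_\calB(y)\ :=\ [\,y(b-q)\mid b\in\calB\,]\ \in\ \simplex^\calB\,.
\]
These maps are continuous, as the coordinate $y(q-q)$ is $1$.
They all send $w.\varepsilon$ to $[w^b\mid b\in\calB]$, so by density they glue to a map on $Y_\Sigma$.
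The composition $\pi_\calB\circ\Psi_\calB$ is an \demph{algebraic moment map}.

\begin{corollary}\label{C:moment}
 The map $\pi_\calB\circ\Psi_\calB\colon Y_\Sigma\to\conv(\calB)$ is a homeomorphism.
\end{corollary}

\begin{proof}
 Lemma~\ref{L:compare}, for the family with the single member $\calB$, shows that $\Psi_\calB$ is injective.
 By Lemma~\ref{L:embedding}, it is a homeomorphism onto the closure of the set of points $[w^b\mid b\in\calB]$, which is $Z_\calB$.
 Now apply Proposition~\ref{P:Birch}.
\end{proof}

\section{The Family of Translates and Its Limits}
\label{S:limits}

Let $\closed(\simplex^\calA)$ be the set of nonempty closed subsets of $\simplex^\calA$ with the Hausdorff metric $d_H$.
The \demph{space of Hausdorff limits} $\Delta_\calA$ is the closure of $\{w.Z_\calA\mid w\in\RR^\calA_>\}$ in
$\closed(\simplex^\calA)$.

\subsection{The secondary fan}
A vector $v\in\RR^\calA$ induces a \demph{regular subdivision} $S(v)$ of $\calA$.
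Its faces are the nonempty sets $\{a\in\calA\mid v_a=\ell_a\}$, where $\ell\in L$ and $\ell\leq v$ coordinatewise.
Their convex hulls subdivide $\conv(\calA)$.
A \demph{regular triangulation} $\calT$ is a regular subdivision whose faces are affinely independent.
For $x\in\conv(\calA)$, let $q_\calT(x)\in Q_x$ be the vector of barycentric coordinates of $x$ in a simplex of $\calT$
containing it, extended by zero.
The map $q_\calT$ is affine on each simplex of $\calT$.

We quote the following from~\cite[Ch.~7, \S1]{GKZ}, where the conventions differ from ours by $v\mapsto -v$.
The maximal cones of the \demph{secondary fan} $\Sigma(\calA)$ are
\[
   \sigma_\calT\ =\ \{v\in\RR^\calA\mid x\mapsto q_\calT(x)\cdot v\mbox{ is convex, and }
                      q_\calT(a)\cdot v\leq v_a\mbox{ for }a\in\calA\}\,,
\]
one for each regular triangulation $\calT$.
This fan is the inner normal fan of the \demph{secondary polytope} $P(\calA)\subset\RR^\calA$, on which the sum of the
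coordinates is a positive constant.
We abbreviate $Y_{\Sigma(\calA)}$ to $Y$ and $V_{\sigma_\calT}$ to $V_\calT$.
The next lemma restates the description of $\sigma_\calT$ in the language of~\cite{BS}.

\begin{lemma}\label{L:dual}
 The cone $\sigma_\calT^\vee$ is generated by $D:=\bigcup_{x\in\conv(\calA)}\bigl(Q_x-q_\calT(x)\bigr)$.
\end{lemma}

\begin{proof}
 The set $D$ is the image of $\simplex^\calA$ under the piecewise affine map $p\mapsto p-q_\calT(\pi(p))$.
 It is thus a finite union of polytopes, so $\cone(D)$ is polyhedral, and it suffices to show that its dual is $\sigma_\calT$.
 Given $v$, set $g(x):=q_\calT(x)\cdot v$.
 If $v\in\sigma_\calT$ and $p\in Q_x$, then $g(x)\leq\sum_a p_a g(a)\leq p\cdot v$, so $v$ is nonnegative on $D$.
 Conversely, if $v$ is nonnegative on $D$, then $g(x)=\min\{p\cdot v\mid p\in Q_x\}$, which is convex in $x$ and is at most
 $v_a$ at $a$.
\end{proof}

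\subsection{The family}
Let $\Gamma$ be the closure in $Y\times\simplex^\calA$ of the family of translates
\[
   \Gamma^\circ\ :=\ \{(w.\varepsilon,z)\mid w\in\RR^\calA_>\,,\ z\in w.Z_\calA\}\,.
\]
Its \demph{fiber} over $y\in Y$ is the closed set $\Gamma_y:=\{z\in\simplex^\calA\mid(y,z)\in\Gamma\}$.
The following lemma is the heart of the proof.

\begin{lemma}\label{L:key}
 Suppose that $y\in V_\calT$ and $z\in\Gamma_y$, and set $x:=\pi(z)$.
 There is a number $c>0$ such that
\[
   z^p\ =\ c\; y(p-q_\calT(x))\qquad\mbox{for all }p\in Q_x\,.
\]
\end{lemma}

\begin{proof}
 Set $q:=q_\calT(x)$ and fix $p\in Q_x$, so that $p-q\in\sigma_\calT^\vee$.
 The equation $t^p=\eta(p-q)\,t^q$ defines a closed set of pairs $(\eta,t)$ in $V_\calT\times\simplex^\calA$, which contains
 $\Gamma^\circ$ by~\eqref{Eq:binomial}.
 As $V_\calT$ is open in $Y$, this set contains $(y,z)$.
 This gives the formula with $c=z^q$.
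 Taking $p=z$ shows that $c\neq 0$, since $z^z>0$.
\end{proof}

\begin{proposition}\label{P:trivial}
 The map $\Gamma\to Y\times\conv(\calA)$ given by $(y,z)\mapsto(y,\pi(z))$ is a homeomorphism.
\end{proposition}

\begin{proof}
 Suppose that $z,t\in\Gamma_y\cap Q_x$.
 By Lemma~\ref{L:key}, the functions $p\mapsto z^p$ and $p\mapsto t^p$ are proportional on $Q_x$.
 Evaluating at $z$ and $t$ gives $z^z t^t=z^t t^z$, so $z=t$ by Lemma~\ref{L:entropy}.
 Thus our map is a continuous injection.

 It is closed, as it is the composition of the closed embedding $(y,z)\mapsto(y,\pi(z),z)$ with the projection along the compact
 factor $\simplex^\calA$.
 Its image contains the dense set $(\RR^\calA_>.\varepsilon)\times\conv(\calA)$ by Proposition~\ref{P:Birch}, so it is also
 surjective.
\end{proof}

We can now prove the theorem of Pir and Sottile.

\begin{theorem}[{\cite[Thm.~5.2]{PS}}]\label{Th:main}
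 The map $y\mapsto\Gamma_y$ is an $\RR^\calA_>$-equivariant homeomorphism $Y_{\Sigma(\calA)}\to\Delta_\calA$ which sends
 $w.\varepsilon$ to $w.Z_\calA$.
 Thus $w.Z_\calA\mapsto w.\varepsilon$ is well-defined and continuous, and it extends to an equivariant homeomorphism
 $\psi\colon\Delta_\calA\to Y_{\Sigma(\calA)}$.
 For any algebraic moment map $\mu\colon Y_{\Sigma(\calA)}\to P(\calA)$, the map $\mu\circ\psi$ is a homeomorphism from
 $\Delta_\calA$ to the secondary polytope.
\end{theorem}

\begin{proof}
 Write the inverse of the homeomorphism of Proposition~\ref{P:trivial} as $(y,x)\mapsto(y,\zeta(y,x))$, so that
 $\Gamma_y=\{\zeta(y,x)\mid x\in\conv(\calA)\}$.
 Then
\[
    d_H(\Gamma_y,\Gamma_{y'})\ \leq\ \max_{x\in\conv(\calA)}\|\zeta(y,x)-\zeta(y',x)\|\,.
\]
 The right side tends to $0$ as $y'\to y$, because $\zeta$ is continuous and $\conv(\calA)$ is compact.
 Hence $y\mapsto\Gamma_y$ is continuous.

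 Suppose that $\Gamma_y=\Gamma_{y'}$, where $y\in V_\calT$ and $y'\in V_{\calT'}$.
 For $x\in\conv(\calA)$, the point $z=\zeta(y,x)$ lies in both fibers.
 By Lemma~\ref{L:key}, the functions $y(p-q_\calT(x))$ and $y'(p-q_{\calT'}(x))$ of $p\in Q_x$ are both positive multiples
 of $z^p$.
 By Lemma~\ref{L:dual}, we may apply Lemma~\ref{L:compare} to the family of all sets $Q_x$, and so $y=y'$.

 The fiber $\Gamma_{w.\varepsilon}$ contains $w.Z_\calA$.
 They are equal, as $\pi$ is injective on the first and maps the second onto $\conv(\calA)$.
 By Lemma~\ref{L:embedding}, the continuous injection $y\mapsto\Gamma_y$ is therefore a homeomorphism onto $\Delta_\calA$.
 It is equivariant because $\Gamma^\circ$, and hence $\Gamma$, is stable under the diagonal action of $\RR^\calA_>$.
 The last assertion follows from Corollary~\ref{C:moment}.
\end{proof}

\subsection{The limits}
We finish by recovering the classification of Postinghel, Sottile, and Villamizar~\cite[Thm.~3.3]{PSV}, together with the
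formula for $\psi$ that is the starting point in~\cite{PS}.
For $\calF\subset\calA$, regard $Z_\calF$ as a subset of the face $\simplex^\calF$ of $\simplex^\calA$.

\begin{corollary}\label{C:limits}
 For $w\in\RR^\calA_>$ and $v\in\RR^\calA$, the fiber of\/ $\Gamma$ over $w.\varepsilon_v$ is
 $\bigcup_{\calF\in S(v)}w.Z_\calF$.
 These unions are exactly the Hausdorff limits of translates of $Z_\calA$.
\end{corollary}

\begin{proof}
 Let $\calF\in S(v)$, and choose $\ell\in L$ so that $v-\ell$ is nonnegative and vanishes exactly on $\calF$.
 For $k\in L$ and $s\in\RR$, the pair $\bigl((w\gamma_{sv}).\varepsilon,\,[w\gamma_{k+s(v-\ell)}]\bigr)$ lies in $\Gamma^\circ$.
 Letting $s\to\infty$ and using~\eqref{Eq:limit}, we see that the fiber over $w.\varepsilon_v$ contains
 $[w_ae^{-k_a}\mid a\in\calF]$.
 These points are dense in $w.Z_\calF$, so the fiber contains the stated union.
 They are equal, as $\pi$ is injective on the fiber and, by Proposition~\ref{P:Birch}, maps the union onto
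 $\bigcup_{\calF\in S(v)}\conv(\calF)=\conv(\calA)$.
 The second assertion follows from Lemma~\ref{L:points} and Theorem~\ref{Th:main}.
\end{proof}

\begin{example}
 Let $\calA$ consist of $a=(1,0)$, $b=(1,\theta)$, and $c=(1,1)$, where $0<\theta<1$.
 The kernel of $\pi$ is spanned by $u=(1-\theta,-1,\theta)$.
 The two maximal charts have coordinates $r=y(u)$ and $1/r=y(-u)$, so $Y=[0,\infty]$.
 The fiber of $\Gamma$ over $r$ is the arc
\[
   z_a^{1-\theta}z_c^{\theta}\ =\ r\,z_b
\]
 in the triangle $\simplex^\calA$.
 At $r=0$ it is the union of the two edges through the vertex $b$, and at $r=\infty$ it is the third edge $z_b=0$.
 Each arc meets each set $Q_x$ in the single point $\zeta(r,x)$.\hfill$\diamond$
\end{example}

\end{document}
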